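\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[head=1cm,headsep=.5cm,textheight=650pt,textwidth=16.5cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\hfill $\Box$}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Interacting Bessel-like processes]{Large deviations for interacting Bessel-like processes: a correction and a short proof}
\author{Claude}
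\date{Autonomous unpublished manuscript}


\begin{abstract}
Ichiba and Shkolnikov stated a process level large deviation principle for mean-field systems with diffusion coefficient $\sigma(x)=\sqrt{x}\,g(x)$. We show that their theorem is false as stated. The upper bound fails for $\sigma(x)=c\sqrt x$, and the lower bound fails for another admissible $\sigma$. We then give a short direct proof of a corrected theorem. It adds two conditions on $\sigma$ at infinity, neither of which can be omitted, and no condition on the drift, the initial data or the singularity at the origin. For $\sigma(x)=c\sqrt x$ it gives the lower bound for all open sets and the upper bound for all compact sets. The proof uses neither a variational formula for Laplace functionals nor uniqueness for a non-local equation.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ particles on $\rr_+=[0,\infty)$ which evolve on a fixed time interval $[0,T]$ according to
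\begin{equation}\label{SDE}
\dd X_i(t)=b(X_i(t),\rho^n(t))\,\dd t+\sigma(X_i(t))\,\dd W_i(t),\quad i=1,\ldots,n.
\end{equation}
Here the $W_i$ are independent Brownian motions, $\rho^n=\frac1n\sum_i\delta_{X_i}$ is the empirical measure of the paths, and $\rho^n(t)$ is its marginal at time $t$. The coefficient $\sigma$ vanishes at the origin like a square root. This note concerns the large deviation principle for $\rho^n$ stated by Ichiba and Shkolnikov \cite[Theorem 1]{IS}.

\medskip

Let $\cc=C([0,T],\rr_+)$, with the supremum norm $\|\cdot\|$. We write $d_1$ and $D_1$ for the $1$-Wasserstein distances over $\rr_+$ and $\cc$, $H(\cdot\,|\,\cdot)$ for relative entropy, and $\mu(f)$ for $\int f\,\dd\mu$. The probability measures on $\rr_+$ with finite mean form the metric space $(\tilde M_1(\rr_+),d_1)$. Let $\xx$ be the set of probability measures $\gamma$ on $\cc$ whose marginals $\gamma(t)$ trace a continuous path in $\tilde M_1(\rr_+)$. As in \cite{IS}, $\gamma_k\to\gamma$ in $\xx$ means that $\gamma_k\to\gamma$ weakly and $\sup_t d_1(\gamma_k(t),\gamma(t))\to0$. Convergence in $D_1$ implies convergence in $\xx$. The hypotheses of \cite{IS} are as follows.

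\begin{asmp}\label{A1}
The drift $b:\rr_+\times\tilde M_1(\rr_+)\to\rr$ is Lipschitz, with $b(0,\cdot)>0$. One has $\sigma(x)=\sqrt x\,g(x)$, where $g$ is continuous, bounded and strictly positive. Moreover, $|\sigma(x)-\sigma(y)|\le\Theta(|x-y|)$ for some $\Theta$ with $\int_{0+}\Theta(a)^{-2}\,\dd a=\infty$. The starting points are deterministic, and $\rho^n(0)\to\lambda$ in $\tilde M_1(\rr_+)$.
\end{asmp}

For $\gamma\in\xx$ put
\begin{equation}\label{J}
J(\gamma)=\frac12\inf\ev\Big[\int_0^Tu(t)^2\,\dd t\Big],\qquad\inf\emptyset=\infty.
\end{equation}
The infimum runs over all weak solutions $(\bar X,u,W)$, with $u$ progressively measurable, of
\begin{equation}\label{controlled}
\dd\bar X(t)=\big(b(\bar X(t),\gamma(t))+u(t)\sigma(\bar X(t))\big)\,\dd t+\sigma(\bar X(t))\,\dd W(t),\qquad\bar X(0)\sim\lambda,\quad\bar X\sim\gamma
\end{equation}
(see Remark \ref{controls} for the filtration). Let $P^\gamma_x$ be the law of the solution of the \emph{frozen equation}
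\begin{equation}\label{frozen}
\dd Y(t)=b(Y(t),\gamma(t))\,\dd t+\sigma(Y(t))\,\dd W(t)
\end{equation}
started at $x$, and let $P^\gamma=\int P^\gamma_x\,\lambda(\dd x)$.

\medskip

Theorem 1 of \cite{IS} asserts that, under Assumption \ref{A1}, the sequence $\rho^n$ satisfies a large deviation principle on $\xx$ with scale $n$ and good rate function $J$. \emph{This assertion is false, so it cannot be proved at full strength.} We recover its conclusion under two further conditions. One is that $g$ vanishes at infinity. The other is the following.

\begin{asmp}\label{A2}
There is a $K<\infty$ such that $\sigma(x)\le K\sigma(y)$ and $g(y)\le Kg(x)$ for all $x\le y$.
\end{asmp}

On bounded intervals this follows from Assumption \ref{A1}, so it restricts $\sigma$ only at infinity. It holds whenever $\inf g>0$. More generally, it holds if $\sigma(x)$ is comparable to $x^a$ for large $x$, with $0\le a\le1/2$.

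\begin{thm}[Large deviation principle]\label{main}
Let Assumption \ref{A1} hold. Then $J(\gamma)=H(\gamma\,|\,P^\gamma)$ if $\gamma(0)=\lambda$, and $J(\gamma)=\infty$ otherwise. Moreover:
\begin{enumerate}[(a)]
\item For every compact $F\subset\xx$,
\begin{equation}\label{UB}
\limsup_{n\to\infty}\frac1n\log\pp(\rho^n\in F)\le-\inf_FJ.
\end{equation}
\item Under Assumption \ref{A2}, for every open $G\subset\xx$,
\begin{equation}\label{LB}
\liminf_{n\to\infty}\frac1n\log\pp(\rho^n\in G)\ge-\inf_GJ.
\end{equation}
\item If $g(x)\to0$ as $x\to\infty$, then $\rho^n$ is exponentially tight in $\xx$, and \eqref{UB} holds for every closed $F$.
\end{enumerate}
Under the conditions of both (b) and (c), the sequence $\rho^n$ satisfies the large deviation principle on $\xx$ with scale $n$ and good rate function $J$.
\end{thm}

The next two results show that neither added condition can be omitted.

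\begin{prop}[Failure of the upper bound]\label{noUB}
Let Assumption \ref{A1} hold with $\inf g>0$ and $\lambda\ne\delta_0$. Then $\rho^n$ does not satisfy a large deviation principle on $\xx$ with scale $n$ and any good rate function. Furthermore, \eqref{UB} fails for some closed $F$.
\end{prop}

\begin{prop}[Failure of the lower bound]\label{noLB}
There are bounded coefficients $b,\sigma$ and initial data satisfying Assumption \ref{A1} for which \eqref{LB} fails for some weakly open $G$. In this example $g(x)\to0$ as $x\to\infty$.
\end{prop}

Proposition \ref{noUB} covers $\sigma(x)=c\sqrt x$, the main example of \cite{IS}. Its mechanism is visible for $b\equiv1$ and $\sigma(x)=2\sqrt x$, when the particles are squares of independent Brownian motions. One particle then exceeds $n$ with probability at least $e^{-Cn}$. This is incompatible with the uniform integrability that compactness in $d_1$ requires.

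\begin{rmk}\label{controls}
In \eqref{J} the filtration is arbitrary, as in the theorem of \cite{BDF} on which \cite{IS} relies. The text of \cite{IS} leaves the condition $\bar X(0)\sim\lambda$ implicit and asks that $u$ be adapted to $W$. Taken literally, this is too restrictive when $\lambda$ is not a point mass: the law of $W+\int u\,\dd t$ could not depend on the starting point. Part (b) holds a fortiori for any smaller class of controls, while the upper bounds are claimed for \eqref{J} only. Proposition \ref{noUB} holds under either convention.
\end{rmk}

Large deviations for mean-field diffusions with non-degenerate noise were obtained by Dawson and G\"artner \cite{DG}. Budhiraja, Dupuis and Fischer \cite{BDF} allow degenerate noise, assuming tightness of controlled particle systems and uniqueness for a controlled non-local equation. Fischer \cite{Fi} expresses their rate function as a relative entropy. Chaintron \cite{Ch} studies Wasserstein topologies for bounded Lipschitz $\sigma$ by time discretization. Wang, Wang and Wu \cite{WWW} show that Sanov's theorem holds in $d_1$ exactly when all exponential moments are finite, and Proposition \ref{noUB} is an instance of that obstruction.

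The argument of \cite{IS} sets out to check the hypotheses of \cite{BDF}, and it breaks in two places. Step 3B there shows that the empirical means converge along a subsequence, but not that their limit is the mean of the limiting measure. In Step 2 there, the pathwise inequality used to prove uniqueness omits the stochastic integral in Tanaka's formula.

\medskip

Our proof uses no result of \cite{IS} or \cite{BDF}. It needs no relaxed controls, no identification of limit points, no discretization and no uniqueness for a non-local equation. For (a), we trap the particles between independent diffusions. For (b), we steer them towards independent samples from $\gamma$ by a feedback of vanishing cost. For (c), we bound each path in terms of its own Brownian motion.

Several ingredients are borrowed. Freezing the measure argument goes back to \cite{DG}, and synchronous coupling is the classical tool for propagation of chaos \cite{Sz}. The local time argument is Le Gall's \cite{LG} and is also used in \cite{IS}. The optimal control is F\"ollmer's drift \cite{Fo}. Adding a restoring feedback and removing it by Girsanov's theorem is the generalized coupling method; see \cite{Ha} and, for H\"older coefficients, \cite{KS}. The extra point needed here is the Lyapunov function \eqref{phi}, which makes the feedback work although $\sigma(0)=0$.

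\medskip

Sections 2.1 and 2.2 prepare the proof of Theorem \ref{main}, which is given in section 2.3. Section 3 contains the two counterexamples and is not needed for that proof.

\section{Large deviation principle}

Assumption \ref{A1} is in force throughout. Fix $L$ such that
\[
|b(x,\mu)-b(y,\nu)|\le L\big(|x-y|+d_1(\mu,\nu)\big),\qquad|b(x,\mu)|\le L\Big(1+x+\int z\,\mu(\dd z)\Big).
\]
The letters $C,c$ denote positive constants which may change from line to line and never depend on $n$.

\subsection{The frozen equation and the rate function}

Besides It\^o calculus, Girsanov's theorem and the Yamada--Watanabe theorem, we use the following standard facts.

\begin{enumerate}[(F1)]
\item An SDE in $\rr^d$ with continuous coefficients of at most linear growth has a weak solution for every initial law \cite[Theorem 5.3.10]{EK}. We extend our coefficients to negative arguments by taking positive parts. Solutions stay nonnegative, because at the origin the noise vanishes and all drifts below are nonnegative.

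\item Let $U,V\ge0$ be continuous semimartingales with martingale parts $\int\sigma(U)\,\dd W$ and $\int\sigma(V)\,\dd W$. By the condition on $\Theta$, the local time of $U-V$ at zero vanishes \cite[IX.3.3--3.4]{RY}. Thus $\dd(U-V)^+=\one_{\{U>V\}}\,\dd(U-V)$.

\item On a Polish space, $H(\mu\,|\,\nu)=\sup_f\{\mu(f)-\log\nu(e^f)\}$, where $f$ ranges over either the bounded measurable or the bounded Lipschitz functions (Donsker--Varadhan; see \cite[section 6.2]{DZ}).

\item Let $\mathbf R$ be the law of a pair $(Y(0),W)$, where $Y(0)\sim\lambda$ and $W$ is an independent Brownian motion. Suppose that $H(\mathbf Q\,|\,\mathbf R)<\infty$ and $Y(0)\sim\lambda$ under $\mathbf Q$. Then there is a progressively measurable functional $u$ of $(Y(0),W)$ such that $B=W-\int_0^\cdot u\,\dd t$ is a $\mathbf Q$-Brownian motion in the canonical filtration and $H(\mathbf Q\,|\,\mathbf R)=\frac12\ev_{\mathbf Q}\int_0^Tu^2\,\dd t$ (\cite{Fo}; see \cite[section 2]{Le}).

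\item Pairwise orthogonal continuous local martingales $M_1,\ldots,M_n$ starting at zero can be written as $M_i=\tilde B_i(\langle M_i\rangle)$, with independent Brownian motions $\tilde B_i$ on an enlarged space (Knight's theorem, \cite[V.1.9--1.10]{RY}).
\end{enumerate}

Suppose that $U,V$ in (F2) have deterministic starting points, and that their drifts $\alpha,\alpha'$ satisfy $\alpha-\alpha'\le L|U-V|+\epsilon$ up to a stopping time $\tau\le T$, where $\epsilon\ge0$. Then $e^{-Lt}(U-V)^++\epsilon(T-t)$, stopped at $\tau$, is a nonnegative supermartingale. Hence
\begin{equation}\label{compare}
\pp\Big(\sup_{t\le\tau}\,(U(t)-V(t))>a\Big)\le\frac{e^{LT}}a\big((U(0)-V(0))^++\epsilon T\big),\qquad a>0.
\end{equation}
This gives the comparison principle, pathwise uniqueness for \eqref{frozen}, and weak continuity of $x\mapsto P^\gamma_x$. Likewise, if $X,X'$ solve \eqref{SDE} with the same data up to a stopping time, then $e^{-2Lt}\sum_i|X_i-X_i'|$, stopped there, is a nonnegative supermartingale starting at zero, so it vanishes. By (F1) and the Yamada--Watanabe theorem, \eqref{SDE} and \eqref{frozen} have unique strong solutions.

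Applying (F2) to a solution $Y$ of \eqref{frozen} and to the zero process gives $\int_0^T\one_{\{Y=0\}}b(0,\gamma(t))\,\dd t=0$. Therefore, almost surely,
\begin{equation}\label{positive}
Y(t)>0\quad\text{for almost every }t.
\end{equation}

The next lemma is proved by a standard argument; compare \cite{Fi} and \cite[Proposition 1]{Lh}.

\begin{lemma}\label{entropy}
If $\gamma(0)=\lambda$, then $J(\gamma)=H(\gamma\,|\,P^\gamma)$. Otherwise $J(\gamma)=\infty$.
\end{lemma}

\begin{proof}
The second claim holds by definition. Suppose that $\gamma(0)=\lambda$ and $H(\gamma\,|\,P^\gamma)<\infty$. Let $Y$ be the strong solution of \eqref{frozen} under $\mathbf R$, and set
\begin{equation}\label{Q}
p=\frac{\dd\gamma}{\dd P^\gamma},\qquad\mathbf Q=p(Y)\,\mathbf R.
\end{equation}
Under $\mathbf Q$ the process $Y$ has law $\gamma$, and $H(\mathbf Q\,|\,\mathbf R)=H(\gamma\,|\,P^\gamma)$. The triple $(Y,u,B)$ given by (F4) solves \eqref{controlled}, so $J(\gamma)\le H(\gamma\,|\,P^\gamma)$.

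Conversely, let $(\bar X,u,W)$ solve \eqref{controlled} under $\pp$ at finite cost. Let $u^k$ be $u$ switched off when $\int_0^tu^2$ reaches $k$. By Girsanov's theorem, $W+\int u^k\,\dd t$ is a Brownian motion under an equivalent measure $\pp^k$ with $H(\pp\,|\,\pp^k)=\frac12\ev\int_0^T(u^k)^2\,\dd t$. Let $Y^k$ solve \eqref{frozen} with this Brownian motion and $Y^k(0)=\bar X(0)$. Its law under $\pp^k$ is $P^\gamma$, so its law $\gamma^k$ under $\pp$ satisfies $H(\gamma^k\,|\,P^\gamma)\le\frac12\ev\int_0^Tu^2\,\dd t$. By pathwise uniqueness, $Y^k=\bar X$ until the switch, so $\gamma^k\to\gamma$. By (F3), $\gamma$ satisfies the same entropy bound.
\end{proof}

\subsection{A feedback estimate}

If two processes $X,Y$ receive the same noise and the same control $u$, their difference acquires the drift $u(\sigma(X)-\sigma(Y))$. Gronwall's lemma cannot absorb this term, so we counter it with a feedback on $X$. For $x,y\ge0$ and $A,\kappa>0$ put
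\[
\ell(x,y)=|\sigma(x)-\sigma(y)|+g(x)\,|\sqrt x-\sqrt y|,\qquad w(x,y)=\frac A\kappa\,\mathrm{sgn}(y-x)\,\ell(x,y),
\]
\begin{equation}\label{phi}
\phi(x,y)=2|x-y|-(y-x)^+\frac{x}{\sqrt{xy+\kappa^2}}.
\end{equation}
The feedback $w$ is continuous, and $|x-y|\le\phi\le2|x-y|$. The feedback has no effect at $x=0$. There, the last term of $\phi$ uses the positive drift instead.

\begin{lemma}\label{feedback}
Let Assumption \ref{A2} hold and let $\beta>0$. There are constants $A,C,c>0$, depending only on $\sigma,\beta,L$, such that the following holds for every $\kappa>0$. Suppose that $X,Y\ge0$ satisfy, up to a stopping time,
\[
\dd X=\alpha\,\dd t+\sigma(X)\big(\dd W+w(X,Y)\,\dd t\big),\qquad\dd Y=\alpha'\,\dd t+\sigma(Y)\,\dd W,
\]
with $\alpha\ge\beta-LX$ and $\alpha'\le L(1+Y)$. Then, up to that time, $\dd\phi(X,Y)=D\,\dd t+\Gamma\,\dd W$, where $|\Gamma|\le C\kappa|w|$ and, for all $u\in\rr$,
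\begin{equation}\label{key}
D+\Gamma u+c\kappa w^2\le C\big(|X-Y|+|\alpha-\alpha'|\big)+C\kappa u^2\,\one_{\{\sigma(Y)\le C\kappa|u|\}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x,y$ for the current values of $X,Y$, and let $\Sigma=g(x)\sqrt{x\vee y}$. Assumption \ref{A2} says that $\sigma(y)\le K\Sigma$. In particular, $\ell\le C\Sigma$. It suffices to prove
\begin{equation}\label{key2}
|\Gamma|\le C\ell,\qquad D\le C\big(|x-y|+|\alpha-\alpha'|\big)-2c\,\ell\Sigma/\kappa.
\end{equation}
Indeed, one half of the last term dominates a constant multiple of $\kappa w^2$. The other half, added to $\Gamma u$, gives at most $\ell(C|u|-c\Sigma/\kappa)$. This is positive only if $\Sigma\le C\kappa|u|$. In that case it is at most $C\kappa u^2$, and $\sigma(y)\le C\kappa|u|$.

By (F2) and the product rule, no local time appears in $\dd\phi$, and $D=\Gamma=0$ when $x=y$. When $x>y$, we have $\Gamma=2(\sigma(x)-\sigma(y))$ and $D=2(\alpha-\alpha')-2A\ell\Sigma/\kappa$, so \eqref{key2} holds.

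Now let $x<y$. Put $\Delta=y-x$, $S=\sqrt{xy+\kappa^2}$ and $r=x/S\in[0,1]$, so that $\phi=\Delta(2-r)$. It\^o's formula gives
\begin{align*}
\Gamma&=(2-r)(\sigma(y)-\sigma(x))-\Delta q_1,\\
D&=(2-r)(\alpha'-\alpha)-w\sigma(x)(2-r+\Delta r_x)-\Delta r_x\alpha-\Delta r_y\alpha'-\Delta q_2-(\sigma(y)-\sigma(x))q_1,
\end{align*}
where $q_1=\sigma(x)r_x+\sigma(y)r_y$ and $q_2=\frac12\sigma(x)^2r_{xx}+\sigma(x)\sigma(y)r_{xy}+\frac12\sigma(y)^2r_{yy}$. Differentiating $r$, we find
\[
\frac1{2S}\le r_x\le\frac1S,\quad r_y=-\frac{x^2}{2S^3},\quad|r_{xx}|\le\frac y{S^3},\quad|r_{xy}|\le\frac x{S^3},\quad|r_{yy}|\le\frac{x^3}{S^5}.
\]
Since $\sigma(y)\le Kg(x)\sqrt y$ and $x\le\sqrt{xy}\le S$, it follows that
\[
|q_1|\le C\sigma(x)/S,\qquad|q_2|\le Cg(x)^2xy/S^3.
\]
As $g(x)\Delta\le2\ell\sqrt y$, the first of these bounds gives $|\Gamma|\le C\ell$.

To estimate $D$, put $E=\kappa^{-1}\ell\,\sigma(x)(1+y/S)$. We have $2-r+\Delta r_x\ge1+\Delta/(2S)\ge\frac12(1+y/S)$, so the feedback term is at most $-AE/2$. Using $S\ge\kappa$, we bound the two second order terms by
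\[
\ell\,|q_1|\le CE,\qquad\Delta|q_2|\le C\,\frac{\Delta g(x)^2xy}{S^3}\le C\,\frac{\ell\,\sigma(x)y}{S^2}\le CE.
\]
Next, $-\Delta r_y\alpha'\le L\Delta x^2(1+y)/(2S^3)$. If $y\ge1$, this is at most $L\Delta$. If $y<1$, then $g(x)\ge\min_{[0,1]}g>0$, so it is at most $C\Delta g(x)^2xy/S^3\le CE$. Finally, $-\Delta r_x\alpha\le-\beta\Delta/(2S)+L\Delta$. None of these constants depends on $A$. So, for $A$ large enough,
\[
D\le2|\alpha-\alpha'|+2L\Delta-E-\frac{\beta\Delta}{2S},\qquad\text{where}\quad E=\frac{\ell\Sigma}\kappa\Big(\sqrt{\frac xy}+\frac{\sqrt{xy}}S\Big).
\]
If $x\ge y/2$ or $xy\ge\kappa^2$, then $E\ge\ell\Sigma/(2\kappa)$. Otherwise $\Delta/S\ge y/(4\kappa)\ge c\,\ell\Sigma/\kappa$, because $g$ is bounded. This proves \eqref{key2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The formula for $J$ is Lemma \ref{entropy}. Steps 1, 2 and 3 below prove (a), (b) and exponential tightness. The remaining assertions follow from a general fact: exponential tightness extends the upper bound from compact to closed sets and, together with the lower bound, makes the rate function good \cite[Lemma 1.2.18]{DZ}. The lower semicontinuity of $J$ required there comes from Steps 1 and 2, which together give equality in \eqref{local}.

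\medskip

\noindent\textit{Step 1. The upper bound.} By a finite covering argument, it suffices to show that for every $\gamma\in\xx$,
\begin{equation}\label{local}
\inf_{G\ni\gamma\text{ open}}\ \limsup_{n\to\infty}\frac1n\log\pp(\rho^n\in G)\le-J(\gamma).
\end{equation}
Fix a bounded Lipschitz function $f$ on $\cc$ and $0<\epsilon<\min_tb(0,\gamma(t))$. Let
\[
G=\Big\{\gamma':\ \gamma'(f)>\gamma(f)-\epsilon,\quad L\sup_td_1(\gamma'(t),\gamma(t))<\epsilon\Big\}.
\]
Let $Y_i$ solve \eqref{frozen} with noise $W_i$ and starting point $x_i=X_i(0)$. Let $Y_i^\pm$ solve the same equation with $\pm\epsilon$ added to the drift. The triples $(Y_i^-,Y_i,Y_i^+)$ are independent.

On $\{\rho^n\in G\}$, both $X_i$ and $Y_i$ lie between $Y_i^-$ and $Y_i^+$. This follows from \eqref{compare}, applied up to the first time at which $Ld_1(\rho^n(t),\gamma(t))\ge\epsilon$. On this event, therefore, $f(X_i)\le f(Y_i)+\omega_i$, where $\omega_i=C_f(\|Y_i^+-Y_i^-\|\wedge1)$. By Markov's inequality,
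\[
\pp(\rho^n\in G)\le e^{-n(\gamma(f)-\epsilon)}\prod_{i=1}^n\ev\big[e^{f(Y_i)+\omega_i}\big].
\]
By \eqref{compare} again, $\ev[\omega_i]\to0$ as $\epsilon\downarrow0$, uniformly in the starting point. So the $i$-th factor is $(1+o(1))P^\gamma_{x_i}(e^f)$ as $\epsilon\downarrow0$, uniformly in $i$ and $n$. The function $x\mapsto\log P^\gamma_x(e^f)$ is bounded and continuous. Letting $n\to\infty$ and then $\epsilon\downarrow0$, we bound the left side of \eqref{local} by
\[
-\gamma(f)+\int\log P^\gamma_x(e^f)\,\lambda(\dd x).
\]
If $\gamma(0)\ne\lambda$, functions $f$ of the starting point make this arbitrarily negative. If $\gamma(0)=\lambda$, Jensen's inequality bounds it by $-\gamma(f)+\log P^\gamma(e^f)$, and (F3) gives \eqref{local}.

\medskip

\noindent\textit{Step 2. The lower bound.} Fix an open set $G$ and $\gamma\in G$ with $J(\gamma)<\infty$. Take $p$ and $\mathbf Q$ from \eqref{Q}, and $u$ from (F4). Put $\beta=\frac12\min_tb(0,\gamma(t))$, and enlarge $L$ so that $b(y,\gamma(t))\le L(1+y)$.

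\medskip

\noindent\textit{Step 2A. The coupling.} We first check that $\gamma(\|\cdot\|)<\infty$. Let $M=\int\sigma(Y)\,\dd W$ and $\xi=\sup_t(M-\langle M\rangle)(t)$. Gronwall's lemma gives $\|Y\|\le C(1+Y(0)+\xi)$. The exponential martingale inequality gives $\mathbf R(\xi>a)\le e^{-2a}$, so $\ev_{\mathbf Q}[\xi]\le J(\gamma)+\log2$ by (F3), and the claim follows.

Consequently, the empirical measure $\nu^n$ of $n$ independent samples from $\gamma$ satisfies $\ev[D_1(\nu^n,\gamma)]\to0$. Indeed, the convergence holds almost surely by the law of large numbers and \cite[Theorem 6.9]{Vi}, and the bound $\nu^n(\|\cdot\|)+\gamma(\|\cdot\|)$ is uniformly integrable. Choose $\kappa=\kappa_n\to0$ so slowly that
\begin{equation}\label{kappa}
\ev[D_1(\nu^n,\gamma)]=o(\kappa).
\end{equation}

By (F1) there is a weak solution, under some measure $\pp$, of the system
\begin{align*}
\dd\bar X_i&=b(\bar X_i,\bar\rho^n(t))\,\dd t+\sigma(\bar X_i)\big(\dd W_i+w_i\,\dd t\big),\qquad w_i=w(\bar X_i,Y_i),\\
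\dd Y_i&=b(Y_i,\gamma(t))\,\dd t+\sigma(Y_i)\,\dd W_i,\qquad i=1,\ldots,n,
\end{align*}
where $\bar\rho^n=\frac1n\sum_i\delta_{\bar X_i}$. We take the $Y_i(0)$ independent with law $\lambda$. The $\bar X_i(0)$ are the prescribed starting points of \eqref{SDE}, rearranged in the same order as the $Y_i(0)$. Write $\nu^n=\frac1n\sum_i\delta_{Y_i}$. Since the ordered matching is optimal,
\[
\frac1n\sum_i|\bar X_i(0)-Y_i(0)|=d_1(\rho^n(0),\nu^n(0))\le d_1(\rho^n(0),\lambda)+D_1(\nu^n,\gamma).
\]
We take $\kappa_n$ to decrease slowly enough that $d_1(\rho^n(0),\lambda)=o(\kappa)$ holds along with \eqref{kappa}.

Let $\qq=\prod_ip(Y_i)\,\pp$, and let $u_i$ be the functional $u$ evaluated at $(Y_i(0),W_i)$. Under $\qq$ the pairs $(Y_i(0),W_i)$ are independent with law $\mathbf Q$. Hence the $Y_i$ are independent samples from $\gamma$, and the processes $B_i=W_i-\int u_i\,\dd t$ form an $n$-dimensional Brownian motion. This remains true in the filtration $(\mathcal F_t)$ of the weak solution. Indeed, under $\pp$, conditioning a function of $(Y_i(0),W_i)_{i\le n}$ on $\mathcal F_t$ is the same as conditioning it on the past of these pairs. By Bayes' formula the same holds under $\qq$. For the rest of Step 2, expectations are taken under $\qq$.

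\medskip

\noindent\textit{Step 2B. The particles follow the samples.} Let $\tau=T\wedge\inf\{t:Ld_1(\bar\rho^n(t),\gamma(t))\ge\beta\}$. Before $\tau$ we have $b(x,\bar\rho^n(t))\ge\beta-Lx$, so Lemma \ref{feedback} applies to each pair $(\bar X_i,Y_i)$. Put
\[
\phi_i=\phi(\bar X_i,Y_i),\qquad\Phi=\frac1n\sum_i\phi_i,\qquad h_i=u_i^2\,\one_{\{\sigma(Y_i)\le C\kappa|u_i|\}},
\]
and note that
\begin{equation}\label{triangle}
d_1(\bar\rho^n(t),\gamma(t))\le\Phi(t)+D_1(\nu^n,\gamma).
\end{equation}
Substituting $\dd W_i=\dd B_i+u_i\,\dd t$ and using \eqref{key}, we obtain for $t\le\tau$
\begin{equation}\label{gronwall}
\phi_i(t)+c\kappa\int_0^tw_i^2\,\dd s\le\phi_i(0)+C\int_0^t\big(\phi_i+\Phi+D_1(\nu^n,\gamma)+\kappa h_i\big)\,\dd s+\int_0^t\Gamma_i\,\dd B_i.
\end{equation}
By the choice of $\kappa$, both $\ev[\Phi(0)]$ and $\ev[D_1(\nu^n,\gamma)]$ are $o(\kappa)$. The quantity $\ev\int_0^Th_i\,\dd t$ does not depend on $i$, and it tends to zero by \eqref{positive} and dominated convergence. Average \eqref{gronwall} over $i$, localize so that the integrals are bounded, and take expectations. Gronwall's lemma and monotone convergence give
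\[
\ev\int_0^\tau\Phi\,\dd t=o(\kappa),\qquad\frac1n\sum_i\ev\int_0^\tau w_i^2\,\dd t\to0.
\]
Now take the supremum over $t\le\tau$ in \eqref{gronwall}. Since $|\Gamma_i|\le C\kappa|w_i|$, Doob's inequality shows that $\frac1n\sum_i\ev[\sup_{t\le\tau}\phi_i(t)]\to0$. By \eqref{triangle}, $\qq(\tau<T)\to0$. Put $v_i=u_i+w_i$. Combining these facts with the law of large numbers for the variables $\int_0^Tu_i^2\,\dd t$, we conclude that, in $\qq$-probability,
\begin{equation}\label{tracking}
D_1(\bar\rho^n,\gamma)\to0,\qquad\frac1{2n}\sum_i\int_0^Tv_i^2\,\dd t\to J(\gamma).
\end{equation}

\medskip

\noindent\textit{Step 2C. Removing the controls.} Fix $\epsilon>0$. Let $N$ be the local martingale $\sum_i\int v_i\,\dd B_i$, stopped at the time $\zeta$ at which its quadratic variation reaches $2n(J(\gamma)+\epsilon)$. Set $\zeta=\infty$ if this never happens. Under the probability measure $\exp(-N(T)-\frac12\langle N\rangle(T))\,\qq$, the process $\bar X$ solves \eqref{SDE} up to $\zeta$ for a new Brownian motion. On $\{\zeta=\infty\}$ it therefore coincides with the corresponding strong solution. Rearranging the starting points does not change the law of the empirical measure. Hence the original system satisfies
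\[
\pp(\rho^n\in G)\ge e^{-n(J(\gamma)+2\epsilon)}\,\qq\big(\bar\rho^n\in G,\ \zeta=\infty,\ N(T)\le n\epsilon\big).
\]
The last probability tends to one, by \eqref{tracking} and the bound $\ev[N(T)^2]\le2n(J(\gamma)+\epsilon)$. This proves \eqref{LB}.

\medskip

\noindent\textit{Step 3. Exponential tightness.} By (F5), with $x_i=X_i(0)$,
\begin{equation}\label{knight}
X_i(t)=x_i+\int_0^tb(X_i,\rho^n(s))\,\dd s+\tilde B_i\Big(\int_0^t\sigma(X_i)^2\,\dd s\Big).
\end{equation}
For a Brownian motion $\tilde B$ and $j\in\nn$, the variable $\xi_j=\sup_{a\ge0}(\tilde B(a)-ja)$ is exponential with rate $2j$, so $\ev[e^{j\xi_j}]=2$. Since Wiener measure is tight, there is also a function $V_0\ge0$ on $C(\rr_+,\rr)$ with compact sublevel sets and $\ev[e^{V_0(\tilde B)}]<\infty$. Then $V=V_0\vee\sup_jj(\xi_j-1)$ satisfies $\ev[e^V]\le\ev[e^{V_0}]+2\sum_je^{-j}<\infty$. Put $V_i=V(\tilde B_i)$ and $\Omega_R=\{\frac1n\sum_iV_i\le R\}$. Then
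\[
\pp(\Omega_R^c)\le e^{-n(R-C)},\qquad\tilde B_i(a)\le ja+1+V_i/j\quad\text{for all }a\ge0,\ j\in\nn.
\]
It suffices to show that, for each $R$, the values taken by $\rho^n$ on $\Omega_R$, $n\in\nn$, form a relatively compact set for $D_1$. By \cite[Theorem 6.9]{Vi}, this amounts to tightness together with uniform integrability of the norm.

Since $g$ vanishes at infinity, $j\sigma(x)^2\le x+C_j$. So \eqref{knight} gives, with $m=\frac1n\sum_iX_i$,
\[
X_i(t)\le x_i+V_i/j+C_j+(L+1)\int_0^t(X_i+m)\,\dd s.
\]
Take $j=1$, average over $i$ and apply Gronwall's lemma to get $\|m\|\le C_R$ on $\Omega_R$. A second application gives, on $\Omega_R$,
\begin{equation}\label{pathwise}
\|X_i\|\le C(x_i+V_i/j)+C_{j,R}\quad\text{for all }j,
\end{equation}
with $C$ independent of $j$. Therefore
\[
\frac1n\sum_i(\|X_i\|-k)^+\le\frac{CR}j+\frac1n\sum_i(Cx_i+C_{j,R}-k)^+.
\]
The last term tends to zero as $k\to\infty$, uniformly in $n$, because $\rho^n(0)$ converges in $d_1$. As $j$ is arbitrary, this is uniform integrability.

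For tightness, note that on $\Omega_R$ all but a fraction $C_R/k$ of the particles satisfy $x_i+V_i\le k$. Their paths are uniformly bounded by \eqref{pathwise}. They are equicontinuous by \eqref{knight}, since the corresponding $\tilde B_i$ lie in the compact set $\{V_0\le k\}$. So they lie in a compact subset of $\cc$ which depends only on $k$ and $R$. \ep

\section{Two counterexamples}

\subsection{Proof of Proposition \ref{noUB}}

Since $\lambda\ne\delta_0$, there is a $z>0$ such that for all large $n$ some particle, say the first, starts above $z$. We have $b(x,\mu)\ge-Lx$. By \eqref{compare}, $X_1\ge Z$, where
\[
\dd Z=-LZ\,\dd t+\sigma(Z)\,\dd W_1,\qquad Z(0)=z.
\]
The process $e^{Lt}Z(t)$ is a Feller diffusion, $\dd\Psi=\sqrt\Psi\,\dd B$, run with the clock $\int_0^te^{Ls}g(Z)^2\,\dd s$. This clock reaches $s_0=T\inf g^2>0$ by time $T$. The variable $\Psi(s_0)$ has Laplace transform $\theta\mapsto\exp(-z\theta/(1+\theta s_0/2))$; see \cite[section XI.1]{RY}. It is thus the sum of a Poisson$(2z/s_0)$ number of independent exponential variables with mean $s_0/2$. Hence, for large $n$,
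\begin{equation}\label{bigparticle}
\pp(\|X_1\|\ge n)\ge\pp\big(\Psi(s_0)\ge e^{LT}n\big)\ge c\,e^{-Cn}.
\end{equation}

Let $A_n$ be the closed set of measures $\frac1n\sum_{i=1}^n\delta_{y_i}$ with $y_i\in\cc$ and $\max_i\|y_i\|\ge n$. Put $F_k=\bigcup_{n\ge k}A_n$. We claim that $F_k$ is closed in $\xx$. It suffices to rule out a convergent sequence $\gamma_j\in A_{n_j}$ with $n_j\to\infty$. For such a sequence and every $a>0$,
\[
\sup_t\int(x-a)^+\,\gamma_j(t)(\dd x)\ge1-a/n_j.
\]
Its limit $\gamma$ would satisfy $\sup_t\int(x-a)^+\,\gamma(t)(\dd x)\ge1$ for every $a$. This contradicts Dini's theorem, and the claim follows.

The sets $F_k$ decrease to the empty set. So $\inf_{F_k}I\to\infty$ for every good rate function $I$. But \eqref{bigparticle} gives $\liminf_n\frac1n\log\pp(\rho^n\in F_k)\ge-C$ for every $k$. This proves the first assertion.

By \eqref{positive}, the Brownian motion in \eqref{frozen} can be recovered from $Y$, so $P^\gamma$ has no atoms. By Lemma \ref{entropy}, $J=\infty$ on $F_1$. Hence \eqref{UB} fails for $F_1$. \ep

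\subsection{Proof of Proposition \ref{noLB}}

We build a sequence of gates at which $\sigma$ is very small. Gate $k$ is blocked by a negative drift until a group of particles has passed gate $k+1$. A limiting law can open all the gates at finite cost, starting from infinity. A finite system has to force one of them.

Let $T=1$. For $k\ge1$ put $a_k=10k$, $\eta_k=e^{-k^2}$ and $m_k=3\cdot4^{-k}$, so that $\sum_{j>k}m_j=4^{-k}$. Set
\[
\sigma(x)=\sqrt x\ \text{ on }[0,1],\qquad\sigma(x)=\sqrt{\eta_k^2+(x-a_k)^2}\ \text{ for }|x-a_k|\le4,
\]
and interpolate linearly in between. Then $\sigma<5$, and $\sigma$ is H\"older continuous with exponent $1/2$. With $\psi_k(x)=(x-a_k-1)^+\wedge1$ and $\chi_k(x)=(2-|x-a_k|)^+\wedge1$, define
\[
b(x,\mu)=(1-x)^+-\sum_{k\ge1}\chi_k(x)\big(4^{-k}-\mu(\psi_{k+1})\big)^+.
\]
For each $k\ge2$, start $\lfloor nm_k\rfloor$ particles at $a_k-3$. Start the rest at $a_1-3$. Assumption \ref{A1} holds, with $\lambda=\sum_km_k\delta_{a_k-3}$.

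\medskip

\noindent\textit{Step 1. A law of finite cost.} Let $E_k$ be the set of paths which start at $a_k-3$, stay in $(a_k-4,a_k+4)$, lie below $a_k-2$ on $[0,2^{-k-1}]$, and lie above $a_k+2$ on $[2^{-k},1]$. Let $R_k$ be the law of the solution of $\dd Y=\sigma(Y)\,\dd W$ started at $a_k-3$.

While $|Y-a_k|<4$, the process $Z=\operatorname{arsinh}((Y-a_k)/\eta_k)$ satisfies $\dd Z=\dd W-\frac12\tanh Z\,\dd t$. Let $l_k=\operatorname{arsinh}(3/\eta_k)\le Ck^2$. Let $z_k$ be the path which moves linearly from $-l_k$ to $l_k$ during $[2^{-k-1},2^{-k}]$ and is constant before and after. The derivative of $Y$ with respect to $Z$ is $\sigma(Y)<5$. So $\|Z-z_k\|<1/5$ implies $Y\in E_k$. The law of $z_k+W$ gives this tube a fixed probability $p_0>0$. Its entropy relative to the solution of the equation for $Z$ is at most $\frac12\int_0^1(|\dot z_k|+\frac12)^2\,\dd t\le Ck^42^k$. Applying (F3) to a multiple of the indicator of the tube, we get
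\[
-\log R_k(E_k)\le(Ck^42^k+\log2)/p_0.
\]

Let $\gamma=\sum_km_kR_k(\,\cdot\,|\,E_k)\in\xx$. For $t\ge2^{-k-1}$ we have $\gamma(t)(\psi_{k+1})=4^{-k}$. At earlier times, $\chi_k$ vanishes along the paths in $E_k$. So $b(y(t),\gamma(t))=0$ for all $y\in E_k$ and all $t$. By pathwise uniqueness, $P^\gamma$ agrees with $m_kR_k$ on $E_k$. Lemma \ref{entropy} gives
\[
J(\gamma)=-\sum_km_k\log R_k(E_k)<\infty.
\]

\medskip

\noindent\textit{Step 2. The finite system cannot follow it.} Let $\mathcal A_k$ be the event $\{\sup_t\rho^n(t)(\psi_k)>2\cdot4^{-k}\}$. At most $n4^{-k}$ particles start to the right of $a_k$. So on $\mathcal A_k$, at least $n4^{-k}$ particles which start to the left of $a_k$ reach $a_k+\eta_k$.

Put $\theta_k=4^{-k}/(2\eta_k)$, $v=\theta_k(x-a_k)/\eta_k$ and $f(x)=1+e^v$. Until $\rho^n(t)(\psi_{k+1})$ exceeds $2\cdot4^{-k-1}$, the drift on $[a_k-1,a_k+1]$ is at most $-\theta_k\eta_k$. Up to that time,
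\[
bf'+\tfrac12\sigma^2f''\le
\begin{cases}
\frac12(v^2-\theta_k^2)e^v,&a_k-1\le x\le a_k+\eta_k,\\
(|v|+13v^2)e^v,&x\le a_k-1.
\end{cases}
\]
In the first case $v\le\theta_k$, and in the second $v\le0$. So both expressions are bounded above by an absolute constant $C$, and hence by $Cf$.

Take the product of $f(X_i)$ over the particles which start to the left of $a_k$. Stop each factor when its particle reaches $a_k+\eta_k$, and stop all factors at the time just described. The noises are independent, so this product times $e^{-Cnt}$ is a supermartingale. The product starts below $2^n$, and on $\mathcal A_k\setminus\mathcal A_{k+1}$ it ends above $\exp(n4^{-k}\theta_k)$. Hence
\[
\pp(\mathcal A_k\setminus\mathcal A_{k+1})\le\exp\big(n(C-4^{-k}\theta_k)\big).
\]
Moreover, $4^{-k}\theta_k=16^{-k}e^{k^2}/2\ge k$ for all large $k$.

The $n$ paths are bounded, so only finitely many of the events $\mathcal A_k$ occur. Thus $\mathcal A_j\subset\bigcup_{k\ge j}(\mathcal A_k\setminus\mathcal A_{k+1})$, and $\pp(\mathcal A_j)\le2e^{n(C-j)}$ for large $j$. The weakly open set $G_j=\{\gamma':\gamma'(1)(\psi_j)>2\cdot4^{-j}\}$ contains $\gamma$, because $\gamma(1)(\psi_j)=4\cdot4^{-j}$. Since $\{\rho^n\in G_j\}\subset\mathcal A_j$,
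\[
\limsup_{n\to\infty}\frac1n\log\pp(\rho^n\in G_j)\le C-j<-J(\gamma)
\]
for large $j$. So \eqref{LB} fails for $G_j$. \ep

\end{document}
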